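\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Quantization via Jouanolou Bundles]
{Deformation Quantization of Algebraic Varieties via Jouanolou Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Primary: 53D55; Secondary: 14D15, 16S80.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
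\newcommand{\h}{\mathfrak{h}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dH}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We give a short proof of Yekutieli's theorem that formal Poisson
structures on a smooth $\mathcal{D}$-affine variety have canonical
deformation quantizations. Kontsevich's local formula is globalized
on a single affine variety of finite type, a Jouanolou bundle. The
proof uses no infinite dimensional schemes, simplicial constructions
or operads.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This article is a second look at the paper \cite{Ye1}, where
Yekutieli extended Kontsevich's quantization theorem \cite{Ko1} from
$\mathrm{C}^{\infty}$ manifolds to algebraic varieties (see also
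\cite{Ko2}). On a manifold, the passage from the local formula to a
global one rests on partitions of unity. A variety has none, and much
of \cite{Ye1} and of its three companion papers is spent on a
substitute. We show that it is enough to adjoin a partition of unity
to the variety, by a classical construction of Jouanolou.

We begin with the definitions, which are those of \cite{Ye1}. Fix a
field $\K$ containing $\mathbb{R}$. A {\em variety} is an irreducible
separated $\K$-scheme of finite type. Let $X$ be a smooth variety,
with tangent sheaf $\cT_X$ and sheaf of differential operators
$\cD_X$. It is {\em $\cD$-affine} if quasi-coherent left
$\cD_X$-modules have no higher cohomology.

A {\em star product} on $\cO_X[[\hbar]]$ is an associative
$\K[[\hbar]]$-bilinear multiplication with unit $1$, of the form
\[ a \star b = ab + \sum_{j \geq 1} \beta_j(a,b)\, \hbar^j , \]
where the $\beta_j$ are bi-differential operators. A {\em gauge
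equivalence} of $\cO_X[[\hbar]]$ is an operator in
$1 + \hbar\, \Gamma(X, \cD_X)[[\hbar]]$ that fixes the function $1$.
A {\em deformation quantization} of $\cO_X$ is a sheaf $\mathcal{A}$
of $\K[[\hbar]]$-algebras, with an identification
$\mathcal{A} / \hbar \mathcal{A} = \cO_X$, an open covering
$\{ U_i \}$ of $X$, and $\K[[\hbar]]$-linear trivializations
$\tau_i : \cO_{U_i}[[\hbar]] \to \mathcal{A}|_{U_i}$ lifting the
identity. Each $\tau_i$ must turn the multiplication into a star
product, and each $\tau_j^{-1} \tau_i$ must be a gauge equivalence.
Two deformation quantizations are gauge equivalent if some algebra
isomorphism between them is a gauge equivalence in the given
trivializations.

A {\em formal Poisson structure} is a series
$\alpha = \sum_{j \geq 1} \alpha_j \hbar^j$ of global bivector fields
whose Schouten bracket $[\alpha, \alpha]$ vanishes. Here gauge
equivalence is the action of the operators $\exp(\ad \xi)$, for
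$\xi \in \hbar\, \Gamma(X, \cT_X)[[\hbar]]$.

\begin{thm}[{\cite[Theorem 0.1]{Ye1}}] \label{thm:main}
For every smooth $\cD$-affine variety $X$ there is a canonical
function
\[ Q : \frac{\{ \textup{formal Poisson structures on $X$} \}}
{\textup{gauge equivalence}} \to
\frac{\{ \textup{deformation quantizations of $\cO_X$} \}}
{\textup{gauge equivalence}} \]
with the following properties.
\begin{enumerate}
\item[(i)] It preserves first order terms: if the star product
$\star$ represents $Q(\alpha)$, then
$\beta_1(a,b) - \beta_1(b,a) = 2 \{ a, b \}_{\alpha_1}$.
\item[(ii)] If $f : X' \to X$ is an \'etale morphism of smooth
$\cD$-affine varieties, then $Q \circ f^* = f^* \circ Q$.
\item[(iii)] It is bijective when $X$ is affine.
\item[(iv)] It is given by an explicit formula, namely
\eqref{eq:Q} and \eqref{eq:explicit}.
\end{enumerate}
\end{thm}

Affine varieties and flag varieties are the main examples. In the
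body of the paper the result is Theorem \ref{thm:Q}, where the
hypotheses are reduced to the vanishing of certain cohomology groups,
as in \cite[Section 7]{Ye1}.

The proof is organized as follows. Section \ref{sec:def} expresses
the two sides of Theorem \ref{thm:main} through the sheaves of DG Lie
algebras $\cT_{\poly,X}$ and $\cD_{\poly,X}$. Section
\ref{sec:review} states the two theorems that we quote: Kontsevich's
formula on affine space, and the invariance of Maurer-Cartan sets
under quasi-isomorphisms. Both are also inputs of the original proof.
Apart from them we use only standard algebraic geometry.

In Section \ref{sec:jou} we construct a bundle of affine spaces
$\pi : Y \to X$ whose total space $Y$ is an affine variety. We
complete $Y \times X$ along the graph of $\pi$. The fact that $Y$ is
affine is then used twice. First, the completion is isomorphic to the
formal neighborhood of the zero section in a vector bundle on $Y$. It
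therefore has coordinates that are well defined up to linear
substitutions, and this is what Kontsevich's formula requires.
Second, the de Rham complex $\cR$ of the completion, in the direction
of $Y$, computes sheaf cohomology on $X$ and respects Lie brackets
(Section \ref{sec:calc}). In Section \ref{sec:global} we obtain:

\begin{thm} \label{thm:sheaf}
Let $X$ be any smooth variety. There are quasi-isomorphisms of
sheaves of DG Lie algebras
\[ \cT_{\poly,X} \xrightarrow{\ \eta\ } \pi_* \cR(\cT_{\poly,X})
\xrightarrow{\ \Psi\ } \pi_* \cR(\cD_{\poly,X})
\xleftarrow{\ \eta\ } \cD_{\poly,X} , \]
where $\eta$ is a homomorphism and $\Psi$ is an $\mathrm{L}_\infty$
morphism. The two middle complexes consist of sheaves without higher
cohomology.
\end{thm}

This takes the place of \cite[Theorem 0.2]{Ye1}, and $Q$ is obtained
from it by taking ordinary global sections. Any two choices of
coordinates are joined by a straight line. This one homotopy proves
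both that $Q$ is canonical and that it commutes with \'etale
morphisms.

We close the introduction with a comparison to earlier work. The
proof in \cite{Ye1}, as corrected in \cite{Ye2}, uses the infinite
dimensional bundle of formal coordinate systems, descent along
$\mathrm{GL}_n$, simplicial sections, mixed resolutions and dir-inv
modules. Van den Bergh \cite{VdB} (see also \cite{CV}) removed the
simplicial sections. His proof keeps the infinite dimensional formal
schemes and the descent, and it reaches global sections through a
derived functor on sheaves of DG Lie algebras. Dolgushev, Tamarkin
and Tsygan \cite{DTT} avoid formal geometry, using instead the
Deligne conjecture and the formality of the little disks operad. They
obtain a chain of quasi-isomorphisms of sheaves, to which such a
derived functor must still be applied. None of these tools is needed
below.

Our ingredients have the following sources. Twisting the fiberwise
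formula, with changes of frame absorbed by linear vector fields, is
Kontsevich's method in the form given by Dolgushev \cite{Do}; compare
\cite{CFT}. Working on a bundle with acyclic fibers, instead of
choosing sections of it, is the idea of \cite{VdB}, which is the
closest predecessor of this paper. The bundle $Y$ is due to Jouanolou
\cite{Jo} and Thomason \cite[Section 4]{We}. It was used to produce
connections in \cite{BE}, and multiplicative resolutions in
\cite[4.1.3]{BD}. Analogues of $\cR$ for complex manifolds and for
foliations appear in \cite{CDH, LSX}. Our contribution is the
observation that this one variety can replace both the coordinate
bundle and the derived global sections, together with the resulting
proof of canonicity.

\section{Deformation Quantizations as Maurer-Cartan Solutions}
\label{sec:def}

From now on $X$ is a smooth variety of dimension $n$. Unmarked tensor
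products are over $\K$, and the Koszul sign rule is in force.

For $p \geq -1$ let $\cT^p_{\poly,X} := \bigwedge^{p+1} \cT_X$, and
let $\cD^p_{\poly,X}$ be the sheaf of poly differential operators on
$\cO_X$ with $p+1$ arguments. The sum $\cT_{\poly,X}$ carries the
Schouten bracket. The sum $\cD_{\poly,X}$ carries the Gerstenhaber
bracket and the Hochschild differential $\dH = [m, -]$, where $m$ is
the multiplication. See \cite{Ko1}, and \cite{AMM} for the signs. The
letter $\cG$ will stand for either $\cT_{\poly}$ or $\cD_{\poly}$,
with $\dH = 0$ in the first case, and $\cG(X) := \Gamma(X, \cG_X)$.

In \'etale coordinates, $\cG^p_X$ is the free $\cO_X$-module on the
monomials
\begin{equation} \label{eq:monomials}
\partial_{i_0} \wedge \cdots \wedge \partial_{i_p}
\quad (i_0 < \cdots < i_p), \qquad \text{respectively} \qquad
\partial^{I_0} \otimes \cdots \otimes \partial^{I_p}
\quad (I_k \in \mathbb{N}^n).
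\end{equation}
The differential $\dH$ is $\cO_X$-linear and preserves the $\K$-span
of these monomials. An \'etale morphism $f : X' \to X$ induces a DG
Lie algebra homomorphism $f^* : \cG(X) \to \cG(X')$. We view poly
vector fields as operators through the embedding
\begin{equation} \label{eq:hkr}
\cU_1(v_0 \wedge \cdots \wedge v_p) := \frac{1}{(p+1)!}
\sum_{\sigma} \operatorname{sgn}(\sigma)\,
v_{\sigma(0)} \otimes \cdots \otimes v_{\sigma(p)} .
\end{equation}
The bracket in Theorem \ref{thm:main} is
$\{ a, b \}_{\alpha_1} := \cU_1(\alpha_1)(a,b)$.

\begin{dfn}
Let $\g$ be a DG Lie algebra, and put
$F(\mu) := \dd \mu + \frac{1}{2} [\mu, \mu]$. We denote by $\MC(\g)$
the set of solutions $\mu \in \hbar\, \g^1[[\hbar]]$ of the
Maurer-Cartan equation $F(\mu) = 0$, modulo the gauge action
\begin{equation} \label{eq:gauge}
e^{\xi} \cdot \mu := e^{\ad \xi}(\mu) -
\frac{e^{\ad \xi} - 1}{\ad \xi} (\dd \xi) ,
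\qquad \xi \in \hbar\, \g^0[[\hbar]] .
\end{equation}
\end{dfn}

Thus $\MC(\cT_{\poly}(X))$ is the set of formal Poisson structures
modulo gauge equivalence. The next proposition identifies the other
side of Theorem \ref{thm:main}. The last step of its proof is the
\v{C}ech argument of \cite[Section 1]{Ye1}.

\begin{prop} \label{prop:star}
If $\rH^1(X, \cD_X) = 0$, then $\beta \mapsto m + \beta$ identifies
$\MC(\cD_{\poly}(X))$ with the set of deformation quantizations of
$\cO_X$ modulo gauge equivalence. This identification commutes with
\'etale pullback.
\end{prop}

\begin{proof}
The equation $F(\beta) = 0$ reads $[m + \beta, m + \beta] = 0$, which
is the associativity of $\star := m + \beta$. By \eqref{eq:gauge} we
have $m + e^{\xi} \cdot \beta = e^{\ad \xi}(m + \beta)$, and this is
the product $\star$ transported by the operator $e^{\xi}$. These
operators make up the group $1 + \hbar\, \Gamma(X, \cD_X)[[\hbar]]$.

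Such a product has a unit. Indeed, $a \mapsto 1 \star a$ is
bijective, being the identity modulo $\hbar$. Let $u$ satisfy
$1 \star u = 1$. Then $1 \star (u \star a) = 1 \star a$, so $u$ is a
left unit. In the same way there is a right unit, which must equal
$u$. Transport by ordinary multiplication by $u^{-1}$ makes the unit
$1$. An operator carrying one star product to another preserves
units, so it fixes $1$. Hence $\MC(\cD_{\poly}(X))$ is the set of
star products modulo gauge equivalence, compatibly with $f^*$.

It remains to make the trivializations $\tau_i$ of a deformation
quantization agree on overlaps. Suppose that
$\tau_j^{-1} \tau_i \equiv 1 + \hbar^k D_{ij}$ modulo $\hbar^{k+1}$
for all $i,j$, as is the case for $k = 1$. Then $\{ D_{ij} \}$ is a
\v{C}ech $1$-cocycle of $\cD_X$, so $D_{ij} = D_i - D_j$ with
$D_i \in \Gamma(U_i, \cD_X)$. Since $D_{ij}(1) = 0$, we may subtract
$D_i(1)$ from $D_i$ and assume $D_i(1) = 0$. Replacing $\tau_i$ by
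$\tau_i \circ (1 - \hbar^k D_i)$ raises $k$ by one. In the
$\hbar$-adic limit the $\tau_i$ glue, and give a star product in the
same equivalence class.
\end{proof}

\section{Review of $\mathrm{L}_\infty$ Morphisms and the Local
Formula} \label{sec:review}

In this section we recall the general facts to be used. Let $\g$ and
$\h$ be DG Lie algebras. Given graded symmetric $j$-linear maps
$\Psi_j : \g[1]^{\times j} \to \h[1]$ of degree $0$, for $j \geq 1$,
we write $\Psi(\xi) := \sum_{j \geq 1} \frac{1}{j!} \Psi_j(\xi^j)$,
where $\xi^j$ means $j$ arguments equal to $\xi$. The sequence $\Psi$
is an {\em $\mathrm{L}_\infty$ morphism} if
\begin{equation} \label{eq:linf}
F(\Psi(\xi)) = \sum_{j \geq 0} \frac{1}{j!}\,
\Psi_{j+1} \bigl( \xi^j, F(\xi) \bigr)
\end{equation}
for every super-commutative graded algebra $S$ and every
$\xi \in (S \otimes \g)^1$. The identity is to be read separately in
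each degree of homogeneity in $\xi$; its polarizations are the usual
relations \cite[Section 4]{Ko1}. One calls $\Psi$ a quasi-isomorphism
if $\Psi_1$ is one.

\begin{thm}[{\cite[Section 4.4]{Ko1}; for $\K[[\hbar]]$ see
\cite{Ye3}, \cite{DR}}] \label{thm:gm}
If $\Psi : \g \to \h$ is an $\mathrm{L}_\infty$ morphism, then
$\mu \mapsto \Psi(\mu)$ induces a function
$\MC(\Psi) : \MC(\g) \to \MC(\h)$. This function is bijective if
$\Psi$ is a quasi-isomorphism.
\end{thm}

For $\omega \in \g^1$ with $F(\omega) = 0$, let $\g_\omega$ be the
same graded Lie algebra with differential $\dd + \ad \omega$. The
following twisting lemma is well known.

\begin{lem} \label{lem:twist}
Let $\Psi : \g \to \h$ be an $\mathrm{L}_\infty$ morphism, and let
$\omega \in \g^1$ satisfy $F(\omega) = 0$. Assume that for some $N$,
every $\Psi_j$ vanishes when more than $N$ of its arguments equal
$\omega$. Then $\omega' := \Psi(\omega)$ satisfies $F(\omega') = 0$,
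and the maps
$\Psi^\omega_j := \sum_{k \geq 0} \frac{1}{k!}
\Psi_{j+k}(\omega^k, -)$
form an $\mathrm{L}_\infty$ morphism $\g_\omega \to \h_{\omega'}$.
\end{lem}

\begin{proof}
Substitute $\omega + \xi$ for $\xi$ in \eqref{eq:linf}. Each degree
in $\xi$ receives finitely many terms, and degree $0$ gives
$F(\omega') = 0$. We have
$\Psi(\omega + \xi) = \omega' + \Psi^\omega(\xi)$, and the functions
$F$ of $\g_\omega$ and $\h_{\omega'}$ are $F(\omega + -)$ and
$F(\omega' + -)$. So the resulting identity is \eqref{eq:linf} for
$\Psi^\omega$.
\end{proof}

Let $t = (t_1, \ldots, t_n)$ be the coordinates on $\A^n$, and let
$\cG_{\const}$ be the $\K$-span of the monomials
\eqref{eq:monomials}. Thus $\cG(\A^n) = \K[t] \otimes \cG_{\const}$
as complexes.

\begin{thm}[{Kontsevich \cite[Sections 4.6, 6 and 7]{Ko1}}]
\label{thm:local}
There is an $\mathrm{L}_\infty$ morphism
$\cU : \cT_{\poly}(\A^n) \to \cD_{\poly}(\A^n)$ with these
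properties.
\begin{enumerate}
\item[(i)] $\cU_1$ is the map \eqref{eq:hkr}. It restricts to a
quasi-isomorphism $\cT_{\poly,\const} \to \cD_{\poly,\const}$.
\item[(ii)] For arguments of given degrees,
$\cU_j(\gamma_1, \ldots, \gamma_j)(a_0, \ldots, a_p)$ is a finite sum
with constant real weights. Each term is a product of partial
derivatives of the $a$'s and of the components of the $\gamma$'s, in
which the upper indices of the $\gamma$'s are contracted bijectively
with the indices of differentiation.
\item[(iii)] For $j \geq 2$, $\cU_j$ vanishes if all its arguments
are vector fields.
\item[(iv)] For $j \geq 2$, $\cU_j$ vanishes if one of its arguments
is a linear vector field.
\end{enumerate}
\end{thm}

We need this formula with parameters. Let $A$ be a super-commutative
DG algebra concentrated in finitely many degrees, and put
$\cG(A[[t]]) := A[[t]] \otimes \cG_{\const}$. Extension of scalars
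makes $\cU$ an $\mathrm{L}_\infty$ morphism between the DG Lie
algebras $A \otimes \cG(\A^n)$, with differentials $\dd_A + \dH$. All
the operations involved are finite expressions in derivatives of the
coefficients, so they extend by $t$-adic continuity from $A[t]$ to
$A[[t]]$. We get an $A$-multilinear $\mathrm{L}_\infty$ morphism
\begin{equation} \label{eq:UA}
\cU : \cT_{\poly}(A[[t]]) \to \cD_{\poly}(A[[t]])
\end{equation}
that still satisfies (iii) and (iv). By (ii), the maps $\cU_j$ are
unchanged if $t$ is replaced by $Mt$ with
$M \in \mathrm{GL}_n(A^0)$, because the entries of $M$ are constants
for the $\partial / \partial t_i$.

\section{Jouanolou Bundles and Splittings} \label{sec:jou}

In this section and the next, $X$ is any smooth variety.

\begin{dfn}
A {\em Jouanolou bundle} over $X$ is a morphism $\pi : Y \to X$ such
that $Y$ is affine, and $\pi$ is Zariski locally on $X$ a projection
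$U \times \A^r \to U$.
\end{dfn}

\begin{lem}[Jouanolou, Thomason] \label{lem:jou}
There exists a Jouanolou bundle over $X$.
\end{lem}

\begin{proof}
Cover $X$ by nonempty affine open sets $U_0, \ldots, U_r$. Every
component of $X - U_i$ has codimension $1$. Otherwise take an affine
open set $V$ that meets a component of larger codimension and no
other component. Then $V \cap U_i$ is affine, and by normality it has
the same functions as $V$. So it equals $V$, a contradiction.

Since $X$ is smooth, the ideal $\mathcal{L}_i \subset \cO_X$ of
$X - U_i$ is therefore invertible. Its inclusion in $\cO_X$ defines a
fiberwise linear function $\rho_i$ on the total space of
$\bigoplus_i \mathcal{L}_i$. In this total space let
\[ Y := \{ \rho_0 + \cdots + \rho_r = 1 \} . \]
The map $\bigoplus_i \mathcal{L}_i \to \cO_X$ is surjective, so $Y$
is a torsor under its kernel, a vector bundle of rank $r$. The
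function $\rho_i$ vanishes over $X - U_i$. Hence
$\{ \rho_i \neq 0 \} \subset Y$ is a principal open subset of the
affine scheme $\pi^{-1}(U_i)$, and so it is affine. As the $\rho_i$
generate the unit ideal of $\Gamma(Y, \cO_Y)$, the scheme $Y$ is
affine \cite[Exercise II.2.17]{Ha}.
\end{proof}

Fix a Jouanolou bundle $\pi : Y \to X$. Let $\cP$ be the completion
of $\cO_{Y \times X}$ along the graph of $\pi$, regarded as a sheaf
on $Y$, and let $\cI \subset \cP$ be the ideal of the graph. The two
projections make $\cP$ an algebra over $\cO_Y$ and over
$\pi^{-1} \cO_X$. If $x_1, \ldots, x_n$ are \'etale coordinates on
$U \subset X$, then over $\pi^{-1}(U)$
\begin{equation} \label{eq:z}
\cP = \cO_Y[[z]] , \qquad
z_i := 1 \otimes x_i - \pi^*(x_i) \otimes 1 .
\end{equation}
More generally, sections $t_1, \ldots, t_n$ of $\cI$ over
$V \subset Y$ are called {\em formal coordinates} if they give a
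basis of $\cI / \cI^2$. In this case $\cP|_V = \cO_V[[t]]$.

\begin{dfn}
A {\em splitting} is an $\cO_Y$-linear section $s$ of the projection
$\cI \to \cI / \cI^2$. Formal coordinates are {\em adapted} to $s$ if
they lie in its image.
\end{dfn}

\begin{lem} \label{lem:split}
Splittings exist. Adapted coordinates exist locally, and any two
systems of them on $V$ are related by a matrix in
$\mathrm{GL}_n(\Gamma(V, \cO_Y))$.
\end{lem}

\begin{proof}
Since $Y$ is affine, the vector bundle $\cI / \cI^2$ is projective.
Lift its identity map successively along the surjections
$\cI / \cI^{k+1} \to \cI / \cI^k$, and pass to the limit. Adapted
coordinates are the images under $s$ of the local bases of
$\cI / \cI^2$.
\end{proof}

Let $f : X' \to X$ be \'etale, and let $\pi' : Y' \to X'$ be a
Jouanolou bundle. A {\em morphism over $f$} is any $g : Y' \to Y$
with $\pi g = f \pi'$. Then $g \times f$ maps graph to graph, and
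induces $g^* : g^{-1} \cP \to \cP'$. In the coordinates \eqref{eq:z}
coming from $x$ and $f^*(x)$, this map pulls back the coefficients of
a power series. So it takes formal coordinates to formal coordinates,
and a splitting $s$ induces a unique splitting $g^* s$ on $Y'$ with
$(g^* s) \circ g^* = g^* \circ s$.

\section{Differential Calculus along the Graph} \label{sec:calc}

We keep the bundle $\pi : Y \to X$. Completing the de Rham complex of
$Y \times X$ relative to $X$ gives a DG algebra
$\Omega_Y \otimes_{\cO_Y} \cP$. Its differential $\nabla$ is
$\pi^{-1} \cO_X$-linear. Hence any $\cO_X$-module $\cM$ gives a
complex
\[ \cR(\cM) := \Omega_Y \otimes_{\cO_Y} \cP
\otimes_{\pi^{-1} \cO_X} \pi^{-1} \cM \]
on $Y$, with form degrees $0 \leq q \leq \dim Y$. There is a map
$\eta : \cM \to \pi_* \cR(\cM)$, namely
$\eta(v) := 1 \otimes 1 \otimes v$.

\begin{prop} \label{prop:res}
Let $\cM$ be the union of an increasing sequence of vector bundles,
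for instance $\cG^p_X$ filtered by order.
\begin{enumerate}
\item The sheaves $\cR^q(\cM)$ have no higher cohomology on affine
open subsets of $Y$, and the sheaves $\pi_* \cR^q(\cM)$ have no
higher cohomology on $X$.
\item The map $\eta : \cM \to \pi_* \cR(\cM)$ is a quasi-isomorphism.
\end{enumerate}
Consequently the complex $\Gamma(Y, \cR(\cM))$ computes
$\rH^{\bullet}(X, \cM)$.
\end{prop}

\begin{proof}
On noetherian spaces cohomology commutes with direct limits, so we
may assume that $\cM$ is a vector bundle.

\medskip \noindent
(1) The $\cP$-module $\cR^q(\cM)$ is locally free of finite rank. So
it is the inverse limit of its reductions modulo $\cI^k$. These are
coherent $\cO_Y$-modules, with surjective transition maps. By
\cite[$0_{\mathrm{III}}$, 13.3.1]{EGA} the limit has no higher
cohomology on affine open sets. This applies to $Y$, and to
$\pi^{-1}(U)$ for affine $U$. The second claim now follows from the
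Leray spectral sequence.

\medskip \noindent
(2) The question is local on $X$, so take $\cM = \cO_X$. Let
$U = \Spec C$ have \'etale coordinates $x$, and let
$\pi^{-1}(U) = U \times \A^r$, with fiber coordinates $y$. Map $C$ to
$\Gamma(\pi^{-1}(U), \cP)$ through the {\em second} projection
$Y \times X \to X$. The resulting homomorphism
\[ C[y][[z]] \to \Gamma(\pi^{-1}(U), \cP) \]
is bijective, since it is so on the graded pieces of the $z$-adic
filtration. The differential $\nabla$ is $C$-linear, and the forms
$\nabla y_j = \dd y_j$ and $\nabla z_i = - \dd \pi^*(x_i)$ are a
basis of $\Omega^1_Y$. So $\Gamma(U, \pi_* \cR(\cO_X))$ is the de
Rham complex over $C$ in the polynomial variables $y$ and the formal
variables $z$.

On a monomial of total degree $w > 0$ in $y, z, \nabla y, \nabla z$,
apply $1/w$ times contraction with the Euler field
$\sum y_j \partial_{y_j} + \sum z_i \partial_{z_i}$, and send $C$ to
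zero. This operator is $z$-adically continuous. By Cartan's formula
it is a homotopy between the identity and the projection onto $C$.
\end{proof}

Next we bring in the Lie brackets. A section of $\cG_X$ acts on
$\cO_{Y \times X}$ through the second factor, and so by continuity it
acts $\cO_Y$-multilinearly on $\cP$. Under this action
$\partial / \partial x_i$ becomes $\partial / \partial z_i$.
Comparing the bases \eqref{eq:monomials}, we see that $\cR^0(\cG_X)$
is the sheaf of poly vector fields, respectively poly differential
operators, of $\cP$ relative to $\cO_Y$. We extend its bracket
$\Omega_Y$-bilinearly to $\cR(\cG_X)$. Any formal coordinates $t$ on
$V$ then give an identification of graded Lie algebras
\begin{equation} \label{eq:ident}
\cR(\cG_X)|_V = \cG(\Omega_V[[t]]) ,
\end{equation}
which respects $\dH$. Let $\dd_t$ be the operator on the right side
that applies the de Rham differential to the coefficients in
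$\Omega_V$, and define
\[ \omega_t := \sum_i \nabla(t_i)\, \frac{\partial}{\partial t_i} . \]

\begin{lem} \label{lem:omega}
\begin{enumerate}
\item We have $\nabla = \dd_t + \ad \omega_t$, and $\omega_t$ solves
the Maurer-Cartan equation for the differential $\dd_t + \dH$.
\item If $t' = Mt$ with $M \in \mathrm{GL}_n(\Gamma(V, \cO_Y))$, then
\[ \omega_{t'} - \omega_t = \sum_{i,j} (M^{-1} \dd M)_{ij}\,
t_j \frac{\partial}{\partial t_i} . \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\Omega_V[[t]]$, both $\nabla$ and $\dd_t + \omega_t$ are
continuous derivations extending the de Rham differential of
$\Omega_V$. They agree on the $t_i$, so they are equal. Now let $D$
be any of $\nabla$, $\dd_t$ and $\ad \omega_t$. For
$\phi \in \cR^0(\cG^p_X)$ and $a_i \in \cP$ we have
\[ (D \phi)(a_0, \ldots, a_p) = D \bigl( \phi(a_0, \ldots, a_p) \bigr)
- \sum_i \phi(a_0, \ldots, D a_i, \ldots, a_p) . \]
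For $\nabla$ this holds because it commutes with the functions and
vector fields coming from $X$. For $\dd_t$ it holds because $\dd_t$
commutes with the $\partial / \partial t_i$. For $\ad \omega_t$ it is
the formula for a Lie derivative. Hence the equality on functions
implies the equality on $\cR^0(\cG_X)$, and by the Leibniz rule on
all of $\cR(\cG_X)$.

The vector field valued $2$-form
$\dd_t \omega_t + \frac{1}{2} [\omega_t, \omega_t]$ acts on $\cP$ as
$\nabla^2 = 0$, so it vanishes. Finally $\dH \omega_t = 0$, since
derivations are Hochschild cocycles.

\medskip \noindent
(2) Use $\nabla t' = (\dd M)\, t + M\, \nabla t$ and
$\partial / \partial t'_k = \sum_i (M^{-1})_{ik}\,
\partial / \partial t_i$.
\end{proof}

By part (1), $\cR(\cG_X)$ with differential $\nabla + \dH$ is a sheaf
of DG Lie algebras: locally it is the twist
$\cG(\Omega_V[[t]])_{\omega_t}$. The map $\eta$ lets an operator act
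through the second factor, so it is a homomorphism of DG Lie
algebras. By Proposition \ref{prop:res}, applied for each $p$, it is
a quasi-isomorphism of sheaves.

A morphism $g : Y' \to Y$ over an \'etale morphism $f$ induces a map
$g^* : g^{-1} \cR(\cG_X) \to \cR(\cG_{X'})$, by pullback along
$g \times f$. It commutes with $\nabla$ and satisfies
$g^* \eta = \eta f^*$. In the identifications \eqref{eq:ident} for
$t$ and $g^* t$, it is the pullback of the coefficients in
$\Omega_V$. This is clear for $t = z$, and follows for any $t$ by the
chain rule. In particular $g^*$ is a homomorphism of DG Lie algebras,
and $g^* \omega_t = \omega_{g^* t}$.

\section{The Global $\mathrm{L}_\infty$ Morphism and the Quantization
Map} \label{sec:global}

We can now prove the theorems of the Introduction. Choose a Jouanolou
bundle $\pi : Y \to X$ and a splitting $s$, using Lemmas
\ref{lem:jou} and \ref{lem:split}.

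\begin{thm} \label{thm:psi}
There is an $\mathrm{L}_\infty$ morphism
$\Psi = \Psi^s : \cR(\cT_{\poly,X}) \to \cR(\cD_{\poly,X})$, given in
any adapted coordinates $t$ by
\begin{equation} \label{eq:psi}
\Psi_j(\gamma_1, \ldots, \gamma_j) = \sum_{k \geq 0} \frac{1}{k!}\,
\cU_{j+k}(\omega_t^k, \gamma_1, \ldots, \gamma_j) .
\end{equation}
It is a quasi-isomorphism on the sections over any affine open subset
of $Y$. If $g : Y' \to Y$ is a morphism over an \'etale morphism,
then $g^* \circ \Psi^s = \Psi^{g^* s} \circ g^*$.
\end{thm}

\begin{proof}
Twist the morphism \eqref{eq:UA}, for $A = \Omega_V$, by $\omega_t$.
Lemma \ref{lem:twist} applies with $N = \dim Y$, because $\omega_t$
is a $1$-form. Theorem \ref{thm:local}(iii) gives
$\cU(\omega_t) = \omega_t$. So by Lemma \ref{lem:omega}(1), formula
\eqref{eq:psi} is an $\mathrm{L}_\infty$ morphism over $V$ for the
differentials $\nabla + \dH$.

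A change of adapted coordinates is linear over $\cO_Y$, so it does
not change the maps $\cU_j$. By Lemma \ref{lem:omega}(2) it changes
$\omega_t$ by a $1$-form with values in linear vector fields. This
does not affect \eqref{eq:psi}, by Theorem \ref{thm:local}(iv), since
$\omega_t$ occurs only in terms with $j + k \geq 2$. Thus the local
morphisms glue. They commute with $g^*$, because $g^*$ acts only on
the coefficients and $g^* \omega_t = \omega_{g^* t}$.

The map $\Psi_1$ preserves the finite filtration by form degree. On
the $q$-th graded piece it is locally
\[ 1 \otimes \cU_1 : \Omega^q_V[[t]] \otimes \cT_{\poly,\const} \to
\Omega^q_V[[t]] \otimes \cD_{\poly,\const} . \]
By Theorem \ref{thm:local}(i), $\Psi_1$ is therefore a
quasi-isomorphism of complexes of sheaves. These complexes are
bounded below, and by Proposition \ref{prop:res}(1) their terms are
acyclic on affine open sets. So $\Psi_1$ is a quasi-isomorphism on
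the sections over such sets.
\end{proof}

Theorem \ref{thm:sheaf} follows by applying $\pi_*$ and using
Proposition \ref{prop:res}. From here on, $\eta$ and $\Psi$ denote
the induced maps on global sections.

\begin{thm} \label{thm:Q}
Assume that
\begin{equation} \label{eq:vanish}
\rH^q(X, \cD^p_{\poly,X}) = 0 \quad
\text{for all $p$ and all $q > 0$.}
\end{equation}
Then there is a unique function
$Q : \MC(\cT_{\poly}(X)) \to \MC(\cD_{\poly}(X))$ such that
\begin{equation} \label{eq:Q}
\MC(\eta) \circ Q = \MC(\Psi) \circ \MC(\eta) .
\end{equation}
It is independent of $Y$ and $s$, it commutes with \'etale morphisms
between varieties satisfying \eqref{eq:vanish}, and it preserves
first order terms. It is bijective if in addition
$\rH^q(X, \cT^p_{\poly,X}) = 0$ for all $p$ and all $q > 0$.
\end{thm}

\begin{proof}
{\em Existence and bijectivity.} Suppose the sheaves $\cG^p_X$ have
no higher cohomology. By Proposition \ref{prop:res}, applied for each
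$p$, the map $\eta : \cG(X) \to \Gamma(Y, \cR(\cG_X))$ is a
quasi-isomorphism. So $\MC(\eta)$ is bijective, by Theorem
\ref{thm:gm}. For $\cG = \cD_{\poly}$ this shows that \eqref{eq:Q}
defines a function $Q_{Y,s}$. The function $\MC(\Psi)$ is bijective
by Theorems \ref{thm:psi} and \ref{thm:gm}, so the case
$\cG = \cT_{\poly}$ gives the last assertion.

\medskip \noindent
{\em Independence and \'etale morphisms.} Let $f : X' \to X$ be
\'etale, with $X'$ satisfying \eqref{eq:vanish}. For any morphism of
Jouanolou bundles $g : W \to Y$ over $f$, the map $g^*$ commutes with
$\eta$ and $\Psi$. As $\MC(\eta)$ is injective on
$\MC(\cD_{\poly}(X'))$, we get
\begin{equation} \label{eq:nat}
Q_{W, g^* s} \circ f^* = f^* \circ Q_{Y,s} .
\end{equation}

Now let $(Y', s')$ be an arbitrary choice for $X'$, and put
$Z := Y' \times_X Y$. This is a closed subscheme of $Y' \times Y$,
because $X$ is separated. So it is affine, and it is a Jouanolou
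bundle over $X'$. It has two splittings $s_0$ and $s_1$, pulled back
from $s'$ and $s$ respectively. On the Jouanolou bundle
$Z \times \A^1$ over $X'$, with last coordinate $\lambda$, consider
the splitting
\[ \sigma := (1 - \lambda)\, s_0 + \lambda\, s_1 . \]
It pulls back to $s_0$ and $s_1$ at $\lambda = 0$ and $\lambda = 1$.
Apply \eqref{eq:nat}, over the identity of $X'$, to the projection
$Z \to Y'$ and to these two inclusions $Z \to Z \times \A^1$. This
gives
\[ Q_{Y', s'} = Q_{Z, s_0} = Q_{Z \times \A^1, \sigma}
= Q_{Z, s_1} . \]
Applying \eqref{eq:nat} to the projection $Z \to Y$ over $f$, we
conclude that $Q_{Y', s'} \circ f^* = f^* \circ Q_{Y,s}$. The case
$f = \mathrm{id}$ is the independence of choices.

\medskip \noindent
{\em First order terms.} Let $\beta$ represent $Q(\alpha)$, so that
$\eta(\beta) = e^{\xi} \cdot \Psi(\eta(\alpha))$ for some $\xi$. Take
the coefficient of $\hbar$, and then its component of form degree
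$0$. By \eqref{eq:gauge} and \eqref{eq:psi} we obtain
\[ \eta \bigl( \beta_1 - \cU_1(\alpha_1) \bigr) = - \dH D \]
for a differential operator $D$ on $\cP$. The operator
$(\dH D)(a,b) = D(a) b + a D(b) - D(ab)$ is symmetric, and $\eta$ is
injective. So $\beta_1 - \cU_1(\alpha_1)$ is symmetric, which says
that $\beta_1(a,b) - \beta_1(b,a) = 2 \{ a, b \}_{\alpha_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Composition of operators makes each $\cD^p_{\poly,X}$ a
quasi-coherent left $\cD_X$-module. So a $\cD$-affine variety
satisfies \eqref{eq:vanish}, and in particular
$\rH^1(X, \cD_X) = 0$. If $X$ is affine, the sheaves
$\cT^p_{\poly,X}$ have no higher cohomology either. Hence Theorem
\ref{thm:Q} and Proposition \ref{prop:star} give a canonical function
$Q$ with properties (i)--(iii).

For (iv), put $\tilde{\alpha} := \eta(\alpha)$, the Taylor expansion
of $\alpha$ along the graph. By \eqref{eq:Q}, $Q(\alpha)$ is the
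unique class $m + \beta$ for which $\eta(\beta)$ is gauge equivalent
to
\begin{equation} \label{eq:explicit}
\Psi(\tilde{\alpha}) = \sum_{j \geq 1} \frac{1}{j!} \Bigl(
\cU_j(\tilde{\alpha}^j) + \cU_{j+1}(\omega_t, \tilde{\alpha}^j)
+ \tfrac{1}{2}\, \cU_{j+2}(\omega_t, \omega_t, \tilde{\alpha}^j)
\Bigr) .
\end{equation}
There are no further terms, since
$\cU_{j+k}(\omega_t^k, \tilde{\alpha}^j)$ has coefficients in
$\cR^k(\cD^{1-k}_{\poly,X})$, which is zero for $k > 2$.
\end{proof}

\section{Complements and Remarks}

The product $m + \beta$ can be extracted from \eqref{eq:explicit} by
a recursion. Let $\delta := \nabla + \dH$. Under \eqref{eq:vanish},
the map $\eta : \cD_{\poly}(X) \to \Gamma(Y, \cR(\cD_{\poly,X}))$ is
an injective quasi-isomorphism of complexes of vector spaces. So
there are linear maps $\kappa$ and $h$, independent of $\alpha$, with
$1 - \eta \kappa = \delta h + h \delta$ and $h \eta = 0$.

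\begin{prop}
Put $\mu_1 := \Psi(\tilde{\alpha})$. Given $\mu_k$, let $c_k$ be its
coefficient of $\hbar^k$, and put
$\mu_{k+1} := e^{\hbar^k h(c_k)} \cdot \mu_k$. Then $Q(\alpha)$ is
represented by $\beta = \sum_{k \geq 1} \kappa(c_k)\, \hbar^k$.
\end{prop}

\begin{proof}
Suppose that $\mu_k \equiv \eta(\beta)$ modulo $\hbar^k$. The
Maurer-Cartan equation for $\mu_k$ shows that $\delta c_k$ lies in
the image of $\eta$, so $h \delta c_k = 0$. The coefficient of
$\hbar^k$ in $\mu_{k+1}$ is then
$c_k - \delta h c_k = \eta \kappa(c_k)$, and the lower coefficients
are unchanged. The product of the gauge transformations converges
$\hbar$-adically, and it takes $\mu_1$ to $\eta(\beta)$.
\end{proof}

In \cite[Section 8]{Ye1} it is asked how the canonical quantization
is related to the one obtained directly from \'etale coordinates. For
the function $Q$ constructed here, they coincide.

\begin{prop}
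Let $X$ be affine, with \'etale coordinates $x : X \to \A^n$. Then
$Q(\alpha)$ is the class of $\cU(\alpha)$, computed by the formulas
of Theorem \textup{\ref{thm:local}(ii)} in the coordinates $x$.
\end{prop}

\begin{proof}
Take $Y = X$, and the splitting to which the coordinates $z$ of
\eqref{eq:z} are adapted. Then
$\omega_z = - \sum_i \dd x_i\, \partial / \partial z_i$. By Theorem
\ref{thm:local}(ii) the maps $\cU_j$ commute with translations. So
property (iv) of that theorem holds for $(t_1 + 1) \partial_i$ as
well as for $t_1 \partial_i$, and hence for $\partial_i$. Therefore
$\Psi = \cU$. On functions, $\eta$ is a ring homomorphism that
intertwines $\partial / \partial x_i$ with
$\partial / \partial z_i$. Thus
$\cU(\eta(\alpha)) = \eta(\cU(\alpha))$.
\end{proof}

\begin{exa}
For $X = \mathbf{P}^n$ there is a natural choice of $Y$ and $s$. Let
$Y$ be the variety of decompositions $\K^{n+1} = \ell \oplus H$ into
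a line and a hyperplane, with $\pi(\ell, H) := \ell$. It is affine,
being the variety of idempotent matrices of trace $1$. The complement
of $\mathbf{P}(H)$ in $X$ is the vector space
$\operatorname{Hom}(\ell, H)$, with origin at $\ell$. The linear
functions on these vector spaces define the splitting.
\end{exa}

\begin{rem}
In \cite[Section 7]{Ye1}, condition \eqref{eq:vanish} is stated for
the normalized operators, which vanish when an argument is $1$. The
two conditions are equivalent. Indeed
$\cD_X = \cO_X \oplus \cD_X \cT_X$ as left $\cO_X$-modules, so
$\cD^p_{\poly,X}$ is a finite direct sum of the normalized sheaves of
degrees $\leq p$, and each of these occurs.
\end{rem}

\begin{rem}
Our function $Q$ has all the properties asserted in
\cite[Theorem 0.1]{Ye1}, and it is built from the same local formula.
We have not carried out a comparison with the particular function
defined there by simplicial sections.
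\end{rem}

\end{document}
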